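\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb, amsthm, amsmath, hyperref, enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern, centernot}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\notimplies}{\centernot\implies}

\begin{document}

\title{Clopen Values and Unique Ergodicity for Free Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

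\begin{abstract}
Given a minimal action of a countable group on the Cantor set with a unique invariant probability measure, we study the measures of clopen sets. For amenable groups the invariant measure is known to be good in the sense of Akin, so that its clopen values are the elements of $[0,1]$ lying in some subgroup of $\R$. We show that for free actions of non-abelian free groups the distributions of clopen partitions can be prescribed at will within any countable set of values, subject only to closure under merging pieces. For instance, the rational clopen values can be exactly $0$, $1/3$, $1/2$, $2/3$ and $1$. This answers a question of Glasner: the invariant measures of a minimal group action need not satisfy the Glasner--Weiss subset condition, and so need not be the invariant measures of any minimal homeomorphism.
\end{abstract}

\maketitle

\section{Introduction}

An action of a countable group $\Gamma$ on the Cantor set $X$ determines a compact convex set $M_\Gamma(X)$ of invariant Borel probability measures. For minimal actions of $\Z$ this set is a complete invariant of orbit equivalence, by a theorem of Giordano, Putnam and Skau \cite{GPS}, and its position among all the measures on $X$ is very special. Glasner and Weiss \cite{GW} found that it satisfies the \emph{subset condition}: if $A$ and $B$ are clopen and $\mu(A)<\mu(B)$ for every invariant $\mu$, then some clopen $C\subseteq B$ has $\mu(C)=\mu(A)$ for every invariant $\mu$. Sets of measures with this property are called \emph{good}.

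Goodness has since been shown to be the whole story for $\Z$. Akin \cite{Akin} proves that every good non-atomic measure of full support is the unique invariant measure of a minimal homeomorphism, and that such measures are classified by the values they take on clopen sets. Ibarluc\'ia and Melleray \cite{IM}, and then Melleray \cite{Melleray}, extend the realisation theorem to compact convex sets of measures. For other groups the subset condition follows from dynamical comparison, which has recently been established for minimal Cantor actions of all amenable groups by Glasner and Liu \cite{GL}, and for minimal actions with a topologically amenable orbit relation by Elek and Tim\'ar \cite{ET}.

Much less is known beyond amenability. There are measures which are not good and yet are preserved by a minimal homeomorphism or a minimal group, see \cite{BH, Niemiec, Glasner}. A non-good element of $M_\Gamma(X)$, however, does not prevent $M_\Gamma(X)$ from being good. Boldrini and Prasad \cite{BP} construct topologically free minimal actions of $\F_\infty$ without comparison, some of which have invariant measures. This does not decide the matter either, since the subset condition asks only for a set $C$ of the right measure and not for one which is equidecomposable with $A$. In \cite[Section 9]{Glasner} Glasner asks whether there is a minimal action of any group for which $M_\Gamma(X)$ is not good, and points out that such an action would also answer his Question 9.5 in the negative.

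We show that there is one, and that goodness can fail about as badly as one could ask. In Section \ref{sec:examples} we obtain a free, minimal and uniquely ergodic action of the free group $\F_2$ which has clopen sets of measures $1/2$ and $1/3$ but none of measure $1/6$. This is a special case of Theorem \ref{tm:main}, which says the following. Choose any countable set $D$ of values and any countable family of probability vectors. Then $\F_d$, for $2\le d<\infty$, has a free, minimal and uniquely ergodic action in which every vector of the family is the distribution of a clopen partition, while the only distributions with entries in $D$ are those obtained from the family by merging pieces.

The actions are inverse limits of \emph{graph covers}, in the sense of Gambaudo and Martens \cite{GM} and Shimomura \cite{Shimomura}, with one set of edges for each generator. Our graphs carry weights, as in Bowen's Markov chains over free groups \cite{Bowen}. Minimality is forced by winding long cycles through the whole of the previous graph, as is done for a single homeomorphism in \cite{GM} and \cite[Section 6]{FGP}. The difficulty is to impose unique ergodicity without creating unwanted clopen sets. For this we keep track of which functions are cohomologous to non-negative integer-valued ones, and show that no function of integral less than $1$ ever acquires this property in passing to a cover. Two of the three covers that we use adapt known devices: one is the refinement step of Ara and Exel \cite{AE}, and the other is the ID graph of \cite{BCG}, which arose from Marks' work in Borel combinatorics \cite{Marks}. The third, in Lemma \ref{lm:key}, is the main new ingredient.

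\medskip

Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:admissible} recalls what happens for good measures and states the main theorem. In Section \ref{sec:covers} we introduce weighted graphs and construct the covers that make the action well defined and free. The covers responsible for minimality and unique ergodicity occupy Section \ref{sec:winding}, and the proof is completed in Section \ref{sec:proof}. Section \ref{sec:examples} contains the examples, and Section \ref{sec:concluding} some questions that we leave open.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. All actions are by homeomorphisms and all measures are Borel probability measures. An action is \emph{minimal} if every orbit is dense, \emph{free} if no element other than the identity has a fixed point, and \emph{uniquely ergodic} if it has exactly one invariant measure. An invariant measure of a minimal action on the Cantor set is non-atomic and has full support.

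A \emph{probability vector} is a finite tuple of positive reals with sum $1$. We say that $(q_1,\dots,q_k)$ is a \emph{coarsening} of $(p_1,\dots,p_l)$ if $\{1,\dots,l\}$ can be partitioned into sets $I_1,\dots,I_k$ with $q_j=\sum_{i\in I_j}p_i$.

Let $\mu$ be a measure of full support on the Cantor set $X$. Its \emph{clopen values set} is
\begin{equation*}
S(\mu)=\{\mu(C)\mid C\subseteq X \text{ clopen}\}.
\end{equation*}
The \emph{distribution} of a partition of $X$ into non-empty clopen sets $C_1,\dots,C_k$ is the probability vector $(\mu(C_1),\dots,\mu(C_k))$, and $\Dist(\mu)$ denotes the set of all such distributions. We also set
\begin{equation*}
\Div(\mu)=\{n\in\N\mid (1/n,\dots,1/n)\in\Dist(\mu)\}.
\end{equation*}
The measure $\mu$ is \emph{good} if $\{\mu\}$ satisfies the subset condition.

\medskip

Throughout, $2\le d<\infty$ and $\F_d$ is the free group on a set $S$ of $d$ generators, two of which are called $a$ and $b$. We put $T=S\cup S^{-1}$.

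\section{Admissible distributions}\label{sec:admissible}

For any measure, $\Dist(\mu)$ is closed under coarsening, and so $\Div(\mu)$ is closed under taking divisors. Good measures obey much stronger rules, which we recall for comparison.

\begin{proposition}\label{prop:good}
If $\mu$ is good and non-atomic, then $S(\mu)=H\cap[0,1]$ for some subgroup $H$ of $\R$, every probability vector with entries in $H$ belongs to $\Dist(\mu)$, and $\Div(\mu)$ is closed under taking least common multiples.
\end{proposition}
\begin{proof}
The first claim is due to Akin \cite{Akin}. For the second, use the subset condition to cut off the pieces of the partition one at a time. The third follows because $1/\operatorname{lcm}(m,n)$ is an integer combination of $1/m$ and $1/n$.
\end{proof}

None of these rules survives for free groups. Within a countable set of values, closure under coarsening is the only constraint.

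\begin{theorem}\label{tm:main}
Let $D\subseteq\R$ be countable and let $\mathcal P$ be a non-empty countable family of probability vectors. There exists a free action of $\F_d$ on the Cantor set, in which the generator $a$ acts minimally, that has a unique invariant measure $\mu$ and is such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\mathcal P\subseteq\Dist(\mu)$,
\item every element of $\Dist(\mu)$ with all its entries in $D$ is a coarsening of an element of $\mathcal P$.
\end{enumerate}
\end{theorem}

The proof takes up the next three sections.

\section{Graph covers}\label{sec:covers}

\subsection{Weighted graphs}
A \emph{graph} $G$ consists of a finite non-empty set $V$ of vertices and sets $E_t\subseteq V\times V$ of \emph{$t$-edges}, $t\in T$, such that $(v,w)\in E_t$ if and only if $(w,v)\in E_{t^{-1}}$. In this case $w$ is a \emph{$t$-neighbour} of $v$. A walk $v_0,\dots,v_n$ \emph{reads} the word $t_1\dots t_n$ if $(v_{i-1},v_i)\in E_{t_i}$ for each $i$, and it is an \emph{$a$-walk} if it reads $a^n$. It is \emph{closed} if $n\ge1$ and $v_n=v_0$, and then the \emph{sum} of a function $h\colon V\to\R$ along it is $h(v_0)+\dots+h(v_{n-1})$.

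A \emph{weight} $m$ on $G$ is a family of non-negative numbers $m(v)$, for $v\in V$, and $m_t(v,w)$, for $(v,w)\in E_t$, satisfying
\begin{equation}\label{eq:weight}
\sum_v m(v)=1,\qquad \sum_w m_t(v,w)=m(v),\qquad m_{t^{-1}}(w,v)=m_t(v,w).
\end{equation}
It is \emph{positive} if none of these numbers is zero. We write $m(h)=\sum_v m(v)h(v)$ for $h\colon V\to\R$, and $m(C)=m(\one_C)$ for $C\subseteq V$. Note that for any two functions $h,h'$ on $V$ and any $t\in T$
\begin{equation}\label{eq:edges}
m(h)+m(h')=\sum_{(v,w)\in E_t}m_t(v,w)\bigl(h(v)+h'(w)\bigr).
\end{equation}

By a \emph{weighted graph} we shall mean a pair $(G,m)$ in which $m$ is positive and there is an $a$-walk from any vertex to any other. Every vertex of a weighted graph has a $t$-neighbour for every $t$.

A map $\pi\colon V'\to V$ taking $t$-edges of $G'$ to $t$-edges of $G$, for all $t$, pushes each weight $m'$ on $G'$ forward to a weight $\pi_*m'$ on $G$. It is a \emph{cover} $(G',m')\to(G,m)$ of weighted graphs if $\pi_*m'=m$. Covers are onto, both on vertices and on edges. A cover is \emph{bidirectional} if, for every $t\in T$, all the $t$-neighbours of any one vertex of $G'$ have the same image in $G$.

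\subsection{Effective functions}
A \emph{potential} for $g\colon V\to\R$ is a family of functions $\phi_t\colon V\to\R$, $t\in T$, such that
\begin{align}
g(v)+\sum_{t\in T}\phi_t(v)&\in\N_0 &&\text{for all } v\in V,\tag{P1}\label{P1}\\
-\phi_t(v)-\phi_{t^{-1}}(w)&\in\N_0 &&\text{for all } t\in T \text{ and } (v,w)\in E_t.\tag{P2}\label{P2}
\end{align}
We say that $g$ is \emph{effective} on $G$ if it has a potential. Intuitively, $\phi_t(v)$ is an amount of mass which $v$ receives from the direction $t$, and an effective function is one that can be redistributed so as to leave a non-negative integer on every vertex and every edge. This notion does not depend on a weight.

A cover $\pi\colon(G',m')\to(G,m)$ is \emph{conservative} if every $g\colon V\to\R$ with $m(g)<1$, for which $g\circ\pi$ is effective on $G'$, is itself effective on $G$. A composition of conservative covers is conservative.

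\begin{lemma}\label{lm:twins}
An effective function on a weighted graph has a potential such that $\phi_t(v)$ depends only on $t$ and on the set of $t$-neighbours of $v$.
\end{lemma}
\begin{proof}
Fix $t$. If $v$ and $v'$ have the same $t$-neighbours, then $\phi_t(v)-\phi_t(v')$ is an integer by \eqref{P2}. Replace $\phi_t(v)$ by the largest value of $\phi_t(v')$ over all such $v'$. This adds a non-negative integer to the left-hand side of \eqref{P1}, and each new instance of \eqref{P2} is an old instance for some $v'$. Repeat for each $t$ in turn.
\end{proof}

\subsection{Two conservative covers}
The first cover will make the limit action well defined. It is the weighted form of a construction in \cite{AE}, and its proof is a step of the round elimination method, for which see \cite{BCG}.

\begin{lemma}\label{lm:star}
Every weighted graph has a bidirectional conservative cover.
\end{lemma}
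\begin{proof}
A \emph{star} at $v\in V$ is a tuple $\sigma=(v,(v_t)_{t\in T})$ in which each $v_t$ is a $t$-neighbour of $v$. Let the vertices of $G'$ be the stars, and put $\pi(\sigma)=v$. Join $\sigma$ to a star $\tau=(w,(w_t)_{t\in T})$ by a $t$-edge if $v_t=w$ and $w_{t^{-1}}=v$. Set
\begin{equation*}
m'(\sigma)=m(v)\prod_{t\in T}\frac{m_t(v,v_t)}{m(v)},\qquad m'_t(\sigma,\tau)=\frac{m'(\sigma)\,m'(\tau)}{m_t(v,w)}.
\end{equation*}
The stars at $v$ with $v_t=w$ have total weight $m_t(v,w)$, and it follows that $m'$ is a positive weight with $\pi_*m'=m$. Given $\sigma$ and $\tau$, there is an $a$-walk $v,v_a,\dots,w_{a^{-1}},w$ of length at least $2$ in $G$, and it lifts to an $a$-walk from $\sigma$ to $\tau$. Thus $\pi$ is a cover, and it is clearly bidirectional.

Suppose that $g\circ\pi$ is effective. By Lemma \ref{lm:twins} it has a potential whose $t$-component at $\sigma$ is of the form $\psi_t(v,v_t)$. Changing one entry of a star in \eqref{P1} shows that $\psi_t(v,w)$ is independent of $w$ modulo $1$. Let $\phi_t(v)=\min_w\psi_t(v,w)$. Then \eqref{P1} holds for $g$ and $\phi$, because all the minima at $v$ are attained in a single star. For $(v,w)\in E_t$ we have $-\psi_t(v,w)-\psi_{t^{-1}}(w,v)\in\N_0$, and passing to $\phi$ adds a non-negative integer to this number. So \eqref{P2} holds as well.
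\end{proof}

The second cover will make the action free. It is a product with an expander of large girth, which plays the part of the ID graph in \cite{BCG}. We shall use the theorem of Lubotzky, Phillips and Sarnak \cite{LPS} that for every prime $p\equiv1\pmod 4$ there are finite connected $(p+1)$-regular graphs of arbitrarily large girth, all of whose adjacency eigenvalues other than $p+1$ have absolute value at most $2\sqrt p$.

\begin{lemma}\label{lm:girth}
For every $\ell\in\N$, every weighted graph has a conservative cover in which no closed walk reads a reduced word of length at most $\ell$.
\end{lemma}
\begin{proof}
Choose a prime $p\equiv1\pmod4$ with $p+1\ge4d$ and $2\sqrt p/(p+1)<1/(2d)$, and a graph as above with vertex set $Q$ and girth greater than $5\ell$. By Petersen's theorem \cite{Petersen} it is an edge-disjoint union of $(p+1)/2$ two-factors. Orienting their cycles we obtain $(p+1)/2$ permutations of $Q$, which we call letters and let act on the right. The adjacency matrix is the sum of the letters and their inverses, and no non-empty reduced word of length at most $5\ell$ in the letters has a fixed point.

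Choose $2d$ distinct letters $\alpha_s,\beta_s$, $s\in S$. Let $P_s$ be the average of the $p+1$ permutation matrices $\alpha_s^2\gamma\beta_s^2$, where $\gamma$ runs over the letters and their inverses, and let $P_{s^{-1}}$ be its transpose. Each $P_t$ is doubly stochastic and has norm less than $1/(2d)$ on the functions of mean zero. Put $R_t=\{(q,q')\mid P_t(q,q')>0\}$. The bound on the norm has three consequences.
\begin{enumerate}[label=(\roman*)]
\item Any two sets $U,W\subseteq Q$ of densities $u,w\ge1/(2d)$ are joined by $R_t$. Indeed, for the normalised inner product, $\langle\one_U,P_t\one_W\rangle>uw-\sqrt{uw}/(2d)\ge0$.
\item The bipartite graph on two copies of $Q$ with edge set $R_t$ is connected. Indeed, a component $U\sqcup W$ has $P_t\one_W=\one_U$, so $|U|=|W|$ and $\one_W$ must be constant.
\item All sufficiently high powers of $P_a$ have positive entries.
\end{enumerate}
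Moreover, the reduced form of $\alpha_s^2\gamma\beta_s^2$ begins with $\alpha_s$ and ends with $\beta_s$. There is therefore no cancellation between consecutive blocks of this kind, or their inverses, along a reduced word in $T$. So no closed walk in $(Q,(R_t))$ reads a reduced word of length at most $\ell$.

Let $G'$ have vertex set $V\times Q$, with $((v,q),(w,q'))$ a $t$-edge if $(v,w)\in E_t$ and $(q,q')\in R_t$. Give vertices the weights $m(v)/|Q|$ and edges the weights $m_t(v,w)P_t(q,q')/|Q|$. By (iii) this is a weighted graph. It covers $(G,m)$ and has no closed walks of the forbidden kind.

Let $\psi$ be a potential for the lift of $g$. By \eqref{P2} and (ii), $\psi_t(v,q)$ is independent of $q$ modulo $1$. List the numbers $\psi_t(v,q)$, $q\in Q$, in decreasing order with multiplicity, and let $\phi_t(v)$ be the one in position $\lceil|Q|/(2d)\rceil$. For each of the $2d$ elements $t\in T$, fewer than $|Q|/(2d)$ points $q$ have $\psi_t(v,q)>\phi_t(v)$. So some $q$ has $\psi_t(v,q)\le\phi_t(v)$ for all $t$, and \eqref{P1} for $\phi$ at $v$ follows from \eqref{P1} for $\psi$ at $(v,q)$. Given $(v,w)\in E_t$, by (i) there is $(q,q')\in R_t$ with $\psi_t(v,q)\ge\phi_t(v)$ and $\psi_{t^{-1}}(w,q')\ge\phi_{t^{-1}}(w)$. This gives \eqref{P2}.
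\end{proof}

\section{Winding covers}\label{sec:winding}

We now need covers which rule out invariant measures. Say that a cover $\pi\colon(G',m')\to(G,m)$ is \emph{winding} if, for some $L$, the image of every $a$-walk of length $L$ in $G'$ visits every vertex of $G$. Say that it \emph{enforces} $\kappa\colon V\to\R$ if $\nu(\kappa\circ\pi)\ge0$ for every weight $\nu$ on $G'$, positive or not.

Any function of positive mean can be enforced using the generator $a$ alone. The resulting cover need not be conservative, but we can say a good deal about it.

\begin{lemma}\label{lm:loops}
Let $(G,m)$ be a weighted graph and let $m(\kappa)>0$. There is a winding cover $\pi\colon(G',m')\to(G,m)$ which enforces $\kappa$ and has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $t\ne a^{\pm1}$, the $t$-edges of $G'$ are all the pairs lying over $t$-edges of $G$.
\item Suppose that $h\colon V\to\R$ has $m(h)<1$, and that the sum of $h\circ\pi$ along each closed $a$-walk of $G'$ lies in $\N_0$. Then the sum of $h$ along each closed $a$-walk of $G$ is an integer, and there is $\lambda\ge0$ such that the sum of $h-\lambda\kappa$ along each closed $a$-walk of $G$ is non-negative.
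\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z$ be the real vector space of \emph{circulations}, that is, of functions $c\colon E_a\to\R$ whose inflow and outflow agree at every vertex. Write $c(v)$ for this common value and $c(h)=\sum_vc(v)h(v)$. The integer circulations form a lattice $\Lambda$ which spans $Z$. Counting the edges of a closed $a$-walk gives an element $c\in\Lambda$, and $c(h)$ is then the sum of $h$ along the walk. Conversely, by Euler's theorem, each $c\in\Lambda$ that is positive on all of $E_a$ comes from a closed $a$-walk which visits every vertex and starts at a vertex $v_0$ fixed in advance. Consider the open convex cone
\begin{equation*}
\mathcal C=\{c\in Z\mid c>0\text{ on }E_a\text{ and }c(\kappa)>0\}.
\end{equation*}
It contains $m_a$.

Choose a finite set $\mathcal L_0\subseteq\mathcal C\cap\Lambda$ which generates $\Lambda$ as a group and spans a convex cone with $m_a$ in its interior. To do so, take integer multiples of the vertices of a small rational simplex around $m_a$, and add $Nc$ and the points $Nc+e$, where $c\in\mathcal C\cap\Lambda$, $N$ is large and $e$ runs over a basis of $\Lambda$. Let $\Theta$ be the set of linear functionals $\theta$ on $Z$ with $\theta(\mathcal L_0)\subseteq\N_0$ and $\theta(m_a)<1$. Since $m_a$ is a combination of all the elements of $\mathcal L_0$ with strictly positive coefficients, $\Theta$ is finite. For each $\theta\in\Theta$ which is negative somewhere on $\mathcal C$, add to $\mathcal L_0$ a point of $\mathcal C\cap\Lambda$ at which it is negative. Call the resulting finite set $\mathcal L$. As $m_a$ is interior to the cone spanned by $\mathcal L$, we can write $m_a=\sum_{c\in\mathcal L}\beta_cc$ with all $\beta_c>0$.

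For each $c\in\mathcal L$ fix a corresponding closed $a$-walk $v_0=u^c_0,\dots,u^c_{n_c}=v_0$. The vertices of $G'$ are the pairs $(c,i)$ with $0\le i<n_c$. Put $\pi(c,i)=u^c_i$ and $m'(c,i)=\beta_c$. The $a$-edges go from $(c,i)$ to $(c,i+1)$, with weight $\beta_c$, and from $(c,n_c-1)$ to every $(c',0)$, with weight $\beta_c\beta_{c'}/\sum_{c''}\beta_{c''}$. For $t\neq a^{\pm1}$ define the $t$-edges as in (a) and set
\begin{equation*}
m'_t(u,u')=m_t(\pi u,\pi u')\,\frac{m'(u)}{m(\pi u)}\,\frac{m'(u')}{m(\pi u')}.
\end{equation*}
This is a cover, and it is winding with $L=2\max_cn_c$. Any weight $\nu$ on $G'$ has $\nu(c,i)=\nu(c,0)$ for all $i$. Hence $\nu(\kappa\circ\pi)=\sum_c\nu(c,0)\,c(\kappa)\ge0$, and $\kappa$ is enforced.

Let $h$ be as in (b) and put $\theta(c)=c(h)$. Each $c\in\mathcal L$ is the image of a closed $a$-walk of $G'$, so $\theta(\mathcal L)\subseteq\N_0$. Also $\theta(m_a)=m(h)<1$, so $\theta\in\Theta$. By the choice of $\mathcal L$, the functional $\theta$ is integer-valued on $\Lambda$ and non-negative on $\mathcal C$. If $c\ge0$ and $c(\kappa)\ge0$, then $c+\varepsilon m_a\in\mathcal C$ for all $\varepsilon>0$, and so $\theta(c)\ge0$. By Farkas' lemma there is $\lambda\ge0$ with $\theta(c)\ge\lambda c(\kappa)$ for all non-negative $c\in Z$.
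\end{proof}

To obtain a conservative cover we first allow mass to be passed along the $b$-edges, in amounts ranging over a long interval of integers. The multiplier $\lambda$ above is then either too small to matter, or else rounding the multiples of $\lambda$ to integers costs more than a function of mean less than $1$ can afford.

\begin{lemma}\label{lm:key}
Let $(G,m)$ be a weighted graph and let $K\colon V\to\R$ satisfy $m(K)\ge1$. Then $(G,m)$ has a conservative winding cover which enforces $K$.
\end{lemma}
\begin{proof}
Fix an integer $M\ge\sum_v|K(v)|$ and let $J=\{0,1,\dots,M\}$. We define an intermediate graph $G_1$ on $V\times J\times J$. For $t\ne b^{\pm1}$, its $t$-edges are all the pairs lying over $t$-edges of $G$. There is a $b$-edge from $(v,y,z)$ to $(w,y',z')$ if $(v,w)\in E_b$ and $z'=y$. Thus $y$ and $z$ label the outgoing and the incoming $b$-edge. Spreading the weight of each vertex and each edge of $G$ uniformly over its preimages gives a cover $(G_1,m_1)\to(G,m)$. Set
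\begin{equation*}
\kappa(v,y,z)=K(v)+y-z.
\end{equation*}
By \eqref{eq:edges}, $y-z$ has mean zero for every weight on $G_1$. In particular $m_1(\kappa)=m(K)>0$, and we let $(G',m')\to(G_1,m_1)$ be the cover given by Lemma \ref{lm:loops}. The composite cover of $(G,m)$ is winding and enforces $K$. It remains to show that it is conservative.

Let $g\colon V\to\R$ have $m(g)<1$, and suppose that its lift to $G'$ is effective. Take a potential as in Lemma \ref{lm:twins}, and consider a vertex of $G'$ lying over $(v,y,z)$. By Lemma \ref{lm:loops}(a), the $b$-component of the potential at this vertex has the form $F_v(y)$ and the $b^{-1}$-component has the form $F'_v(z)$. For $t$ in $T_0=T\setminus\{a^{\pm1},b^{\pm1}\}$ the $t$-component has the form $\phi_t(v)$. Condition \eqref{P2} holds on $G$ for the functions $\phi_t$, $t\in T_0$, and
\begin{equation}\label{eq:b}
-F_v(y)-F'_w(y)\in\N_0\qquad\text{for all }(v,w)\in E_b\text{ and }y\in J.
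\end{equation}
Put
\begin{equation*}
g_0=g+\sum_{t\in T_0}\phi_t,\qquad h(v,y,z)=g_0(v)+F_v(y)+F'_v(z).
\end{equation*}
From \eqref{eq:edges} and \eqref{eq:b} we get $m_1(h)\le m(g_0)\le m(g)<1$. If we add up \eqref{P1} over the vertices and \eqref{P2} over the edges of a closed $a$-walk in $G'$, then the $a^{\pm1}$-components of the potential cancel, and we find that the sum of the lift of $h$ along the walk lies in $\N_0$. So Lemma \ref{lm:loops}(b) applies to $h$ on $G_1$ and provides a multiplier $\lambda\ge0$.

The labels $y$ and $z$ along a closed $a$-walk of $G_1$ are arbitrary. Since the sums of $h$ along such walks are integers, changing a single label shows that
\begin{equation}\label{eq:int}
F_v(y)-F_v(0)\in\Z\qquad\text{for all }v\in V\text{ and }y\in J.
\end{equation}

We claim that $\lambda M<1$. Define
\begin{gather*}
\alpha(v)=\min_{y\in J}\bigl(F_v(y)-\lambda y\bigr),\qquad \alpha'(v)=\min_{z\in J}\bigl(F'_v(z)+\lambda z\bigr),\\
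\omega(v)=\max_{y\in J}\bigl(F_v(y)-\lambda y\bigr)-\alpha(v).
\end{gather*}
Choosing at each vertex the labels at which the two minima are attained, we see that $g_0-\lambda K+\alpha+\alpha'$ has a non-negative sum along every closed $a$-walk of $G$. As $m_a$ is a non-negative combination of such walks,
\begin{equation*}
m(g_0)-\lambda m(K)+m(\alpha)+m(\alpha')\ge0.
\end{equation*}
Now let $(v,w)\in E_b$ and apply \eqref{eq:b} at a point $y$ where $F_v(y)-\lambda y$ is largest. This gives $\alpha'(w)\le-\alpha(v)-\omega(v)$, and so $m(\alpha)+m(\alpha')\le-m(\omega)$ by \eqref{eq:edges}. Using $m(K)\ge1$ we conclude that
\begin{equation}\label{eq:budget}
\lambda+m(\omega)\le\lambda m(K)+m(\omega)\le m(g_0)<1.
\end{equation}
In particular $\lambda<1$. Suppose that $\lambda M\ge1$. Then the points $\lambda y$, $y\in J$, meet every open arc of $\R/\Z$ of length greater than $\lambda$. By \eqref{eq:int}, the numbers $F_v(y)-\lambda y$ cannot then lie in an interval of length less than $1-\lambda$. So $\omega(v)\ge1-\lambda$ for every $v$, which contradicts \eqref{eq:budget}. The claim is proved.

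Let $h_0(v)=h(v,0,0)$. Along a closed $a$-walk of $G$ without repeated vertices, the sum of $h_0$ is an integer which is at least $\lambda$ times the sum of $K$. It is therefore at least $-\lambda M>-1$, and hence it is non-negative. Every closed $a$-walk splits into walks of this kind, so the sum of $h_0$ along any closed $a$-walk of $G$ lies in $\N_0$.

Fix $v_0\in V$ and let $\Delta(v)$ be the least value of $h_0(v_0)+\dots+h_0(v_{n-1})$ over all $a$-walks $v_0,\dots,v_n=v$. The minimum exists because closed walks have non-negative sums. All the competing values are congruent modulo $1$, as one sees by appending a fixed $a$-walk from $v$ back to $v_0$. Consequently $\Delta(v)+h_0(v)-\Delta(w)\in\N_0$ for all $(v,w)\in E_a$. Set
\begin{equation*}
\phi_a=-\Delta-h_0,\qquad \phi_{a^{-1}}=\Delta,\qquad \phi_b(v)=F_v(0),\qquad \phi_{b^{-1}}(v)=F'_v(0).
\end{equation*}
Together with $\phi_t$, $t\in T_0$, these functions satisfy \eqref{P2}, and $g+\sum_t\phi_t=0$. Thus $g$ is effective on $G$.
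\end{proof}

\section{Construction of the action}\label{sec:proof}

Let $D$ and $\mathcal P$ be as in Theorem \ref{tm:main}. We may assume that $D$ is non-empty. Allowing repetitions, write $D=\{r_0,r_1,\dots\}$ and $\mathcal P=\{p^1,p^2,\dots\}$, and regard $p^i$ as a measure on a finite set $Y_i$.

\subsection{Marked graphs}
A \emph{marking of rank $n$} of a weighted graph $(G,m)$ is a map
\begin{equation*}
\xi=(\xi_1,\dots,\xi_n)\colon V\to Y_1\times\dots\times Y_n
\end{equation*}
such that $\xi_i$ has distribution $p^i$ under $m$ for each $i$. Call a function $f$ on $Y_1\times\dots\times Y_n$ \emph{additive} if it has the form $f(y)=c+f_1(y_1)+\dots+f_n(y_n)$, and let $\bar f$ be its integral with respect to $p^1\times\dots\times p^n$. Then $m(f\circ\xi)=\bar f$.

The marking is \emph{tight} if every additive $f$ with $\bar f<1$, for which $f\circ\xi$ is effective on $G$, takes all its values in $\N_0$. This condition does not involve $m$. The lift of a tight marking along a conservative cover is tight.

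\begin{lemma}\label{lm:mark}
If $(G,m)$ has a tight marking of rank $n$, then it has a cover on which the lift of this marking extends to a tight marking of rank $n+1$.
\end{lemma}
\begin{proof}
Let $G'$ have vertex set $V\times Y_{n+1}$, and let its $t$-edges be all the pairs lying over $t$-edges of $G$. With $p=p^{n+1}$, give vertices and edges the weights $m(v)p(z)$ and $m_t(v,w)p(z)p(z')$. Put $\xi_{n+1}(v,z)=z$.

An additive function of rank $n+1$ has the form $f(y)+e(z)$ with $f$ additive of rank $n$. Suppose that it has integral less than $1$ and is effective on $G'$. By Lemma \ref{lm:twins} it has a potential which does not depend on $z$. By \eqref{P1}, the function $e$ is constant modulo $1$ and $f\circ\xi+\min e$ is effective on $G$. The integral of $f+\min e$ is less than $1$, so this function takes its values in $\N_0$. Hence so does $f+e$.
\end{proof}

Given a marked weighted graph, let $\mathcal A$ be the affine space of all real solutions $\nu$ of \eqref{eq:weight} and of the equations $\nu(\xi_i^{-1}(y))=p^i(y)$, for $i\le n$ and $y\in Y_i$. We say that $C\subseteq V$ is \emph{forced} if $\nu(C)$ takes the same value for all $\nu\in\mathcal A$.

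\begin{lemma}\label{lm:forced}
Let $(G,m)$ have a tight marking.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a positive weight $\nu\in\mathcal A$ such that $\nu(C)\notin D$ for every $C\subseteq V$ that is not forced.
\item If $C_1,\dots,C_k$ is a partition of $V$ into non-empty forced sets, then $(m(C_1),\dots,m(C_k))$ is a coarsening of an element of $\mathcal P$.
\end{enumerate}
\end{lemma}
\begin{proof}
The positive weights form a non-empty open subset of $\mathcal A$, and this cannot be covered by countably many proper affine subspaces. This proves (a).

For (b) we may assume that $k\ge2$. A linear form which is constant on $\mathcal A$ is a linear combination of the forms appearing in the equations that define $\mathcal A$. Apply this to $\nu\mapsto\nu(C_j)$, taking as variables the numbers $\nu(v)$ and $\nu_s(v,w)$, $s\in S$. Let $\phi^j_t(v)$ be the coefficient of the form $\nu(v)-\sum_w\nu_t(v,w)$. Comparing the coefficients of the variables we find an additive function $f_j$ such that
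\begin{equation*}
\one_{C_j}=f_j\circ\xi+\sum_{t\in T}\phi^j_t,\qquad \phi^j_t(v)+\phi^j_{t^{-1}}(w)=0\quad\text{for }(v,w)\in E_t.
\end{equation*}
By \eqref{eq:edges}, $\bar f_j=m(C_j)$, which lies strictly between $0$ and $1$. Now $\phi^j$ is a potential for $f_j\circ\xi$, and $-\phi^j$ is a potential for $(1-f_j)\circ\xi$. By tightness, $f_j$ takes only the values $0$ and $1$. Similarly, $f=f_1+\dots+f_k-1$ has integral zero, and $\pm\sum_j\phi^j$ is a potential for $\pm f\circ\xi$. By tightness again, $f=0$.

The $f_j$ are thus the indicator functions of a partition of $Y_1\times\dots\times Y_n$ into non-empty proper subsets. An additive function which depends on two coordinates takes at least three values, so each $f_j$ depends on exactly one coordinate. Two non-empty sets determined by different coordinates intersect, so it is the same coordinate $i$ for all $j$. Therefore $(\bar f_1,\dots,\bar f_k)$ is a coarsening of $p^i$.
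\end{proof}

\subsection*{Proof of Theorem \ref{tm:main}}
We shall construct weighted graphs $(G_n,m_n)$, with vertex sets $V_n$ and tight markings of rank $n$, such that $m_n(C)\notin D$ for every $C\subseteq V_n$ that is not forced.

Let $G_0$ have one vertex, with a $t$-loop for each $t$. An additive function of rank $0$ is a constant. If it is effective, then adding \eqref{P1} to the $d$ instances of \eqref{P2} with $t\in S$ shows that it lies in $\N_0$. So the empty marking is tight, and both subsets of $V_0$ are forced.

Given $(G_n,m_n)$, choose $0<\varepsilon_n<2^{-n}$ so small that
\begin{equation}\label{eq:gap}
|m_n(C)-r_j|>\varepsilon_n\qquad\text{whenever $j\le n$ and $C\subseteq V_n$ is not forced.}
\end{equation}
Put $\delta=\varepsilon_n/|V_n|$. We pass to successive covers as follows, lifting the marking each time.
\begin{enumerate}[label=(\arabic*)]
\item For each $v\in V_n$ in turn, apply Lemma \ref{lm:key} to the lift of the function $(\one_{\{v\}}-m_n(v)+\delta)/\delta$, which has mean $1$.
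\item Apply Lemma \ref{lm:girth} with $\ell=n+1$.
\item Extend the marking by Lemma \ref{lm:mark}.
\item Apply Lemma \ref{lm:star}.
\end{enumerate}
Let $G_{n+1}$ be the resulting graph and $\pi_n\colon V_{n+1}\to V_n$ the composite map. The marking of $G_{n+1}$ is tight, and we let $m_{n+1}$ be a weight as in Lemma \ref{lm:forced}(a).

The map $\pi_n$ is onto. It is winding by (1) and bidirectional by (4), and these two properties do not depend on the weights. By (2), no closed walk of $G_{n+1}$ reads a reduced word of length at most $n+1$. By (1), every weight $\nu$ on $G_{n+1}$ satisfies $\nu(\pi_n^{-1}(v))\ge m_n(v)-\delta$ for all $v\in V_n$. Summing over a set and over its complement gives
\begin{equation}\label{eq:lock}
|\nu(\pi_n^{-1}(C))-m_n(C)|\le\varepsilon_n\qquad\text{for all }C\subseteq V_n.
\end{equation}

\medskip

Let $X$ be the inverse limit
\begin{equation*}
X=\Bigl\{(x_n)_{n\ge0}\in\prod_nV_n\Bigm|\pi_n(x_{n+1})=x_n\text{ for all }n\Bigr\}.
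\end{equation*}
For $x\in X$ and $t\in T$ define $(tx)_n$ to be the common image under $\pi_n$ of the $t$-neighbours of $x_{n+1}$. This is a $t$-neighbour of $x_n$, from which it follows that $tx\in X$, and that $tx$ is the only point $x'\in X$ for which $(x_n,x'_n)$ is a $t$-edge for every $n$. The map $x\mapsto tx$ is continuous and its inverse is $x\mapsto t^{-1}x$. We have thus defined an action of $\F_d$ on $X$.

If a non-trivial element of $\F_d$ had a fixed point, then one and the same reduced word would be read by a closed walk in every $G_n$. So the action is free. The $a$-orbit of any point projects to an infinite $a$-walk in $G_{n+1}$, whose image visits all of $V_n$. So $a$ acts minimally. As $X$ is infinite, it can have no isolated points, and it is a Cantor set.

The weights on each $G_n$ form a non-empty compact set. Hence there is a sequence of weights $\mu_n$ on $G_n$ with $(\pi_n)_*\mu_{n+1}=\mu_n$, and their vertex parts define a measure $\mu$ on $X$. It is invariant, since for $w\in V_n$ and $t\in T$
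\begin{equation*}
\mu\{x\mid(tx)_n=w\}=\sum_{\pi_n(u')=w}\ \sum_{u}(\mu_{n+1})_t(u,u')=\sum_{\pi_n(u')=w}\mu_{n+1}(u')=\mu_n(w).
\end{equation*}
Conversely, any invariant measure induces a weight on $G_{n+1}$, in which a $t$-edge $(u,u')$ receives the measure of $\{x\mid x_{n+1}=u,\ (tx)_{n+1}=u'\}$. Every clopen subset of $X$ is, for all large $n$, the preimage of a subset of $V_n$, with which we identify it. By \eqref{eq:lock}, every invariant measure assigns to a clopen set $C$ the value $\lim_nm_n(C)$. Thus $\mu$ is the only one.

The maps $\xi_i$ are compatible with the maps $\pi_n$ and so are defined on $X$. Since $\xi_i$ has distribution $p^i$ under $m_n$ for all $n\ge i$, it has distribution $p^i$ under $\mu$. This proves (a). It also shows that $\mu_n$ lies in the affine space $\mathcal A$ of $G_n$.

Finally, let $C_1,\dots,C_k$ be a partition of $X$ into non-empty clopen sets with measures in $D$. Choose $n$ so large that the $C_j$ are subsets of $V_n$ and their measures are among $r_0,\dots,r_n$. By \eqref{eq:lock} we have $|\mu(C_j)-m_n(C_j)|\le\varepsilon_n$, so \eqref{eq:gap} shows that each $C_j$ is forced. Then $\mu(C_j)=\mu_n(C_j)=m_n(C_j)$, and (b) follows from Lemma \ref{lm:forced}(b).\qed

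\section{\texorpdfstring{$\frac12,\frac13\in S(\mu)\notimplies\frac16\in S(\mu)$}{1/2, 1/3 in S(mu) does not imply 1/6 in S(mu)}}\label{sec:examples}

We can now answer Glasner's question. Take $D=\Q$ and $\mathcal P=\{(\frac12,\frac12),(\frac13,\frac23)\}$ in Theorem \ref{tm:main}. A clopen set of rational measure has a complement of rational measure, and so
\begin{equation*}
S(\mu)\cap\Q=\{0,\tfrac13,\tfrac12,\tfrac23,1\}.
\end{equation*}
Let $A$ and $B$ be clopen sets of measures $1/3$ and $1/2$. If $B$ had a clopen subset $C$ with $\mu(C)=\mu(A)$, then $B\setminus C$ would have measure $1/6$. So $\mu$ is not good. Combining this with the theorem of Glasner and Weiss \cite{GW} we obtain

\begin{corollary}\label{cor:notgood}
The group $\F_d$ has a free, minimal and uniquely ergodic action on the Cantor set whose invariant measure is not good. No minimal homeomorphism has the same set of invariant measures as this action.
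\end{corollary}

\begin{remark}
The action does not have comparison, since $A$ is not equidecomposable with a clopen subset of $B$. More is true: the obstruction lies in $\mu$ alone, so it remains if we enlarge $\F_d$ by any homeomorphisms preserving $\mu$. In particular the group of all such homeomorphisms is minimal and has $\mu$ as its only invariant measure, and still does not move $A$ into $B$.
\end{remark}

\subsection{General sets of values}
Other choices of $\mathcal P$ give the following descriptions, which should be compared with Proposition \ref{prop:good}.

\begin{corollary}\label{cor:values}
As $\mu$ ranges over the invariant measures of free, minimal and uniquely ergodic actions of $\F_d$ on the Cantor set,
\begin{enumerate}[label=\textup{(\alph*)}]
\item the sets $S(\mu)\cap\Q$ are exactly the subsets of $\Q\cap[0,1]$ that contain $0$ and are invariant under $r\mapsto1-r$,
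\item the sets $\Div(\mu)$ are exactly the non-empty subsets of $\N$ that are closed under taking divisors.
\end{enumerate}
\end{corollary}
\begin{proof}
The conditions are clearly necessary. For their sufficiency apply Theorem \ref{tm:main} with $D=\Q$. In (a), let $\mathcal P$ consist of the vector $(1)$ and the vectors $(r,1-r)$, where $r\ne0,1$ belongs to the given set. In (b), let it consist of the uniform vectors of length $n$, where $n$ belongs to the given set. The uniform vector of length $k$ is a coarsening of the one of length $n$ precisely when $k$ divides $n$.
\end{proof}

\begin{example}
Let $D=\Q$ and let $\mathcal P$ consist of all the rational probability vectors of length $2$. Then every rational in $[0,1]$ is a clopen value, and yet $X$ has no partition into three non-empty clopen sets of rational measure. Equivalently, among the clopen sets whose measures are rational and strictly between $0$ and $1$, none properly contains another.
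\end{example}

\subsection{Other groups}
Recall that a group is \emph{large} if it has a subgroup of finite index which maps onto a non-abelian free group. Surface groups of genus at least two are examples.

\begin{corollary}\label{cor:large}
Every countable large group $\Gamma$ has a minimal and uniquely ergodic action on the Cantor set whose invariant measure is not good. If $\Gamma$ is finitely generated and virtually free, for instance if $\Gamma=\mathrm{SL}_2(\Z)$, then the action can be taken to be free.
\end{corollary}
\begin{proof}
Let $\Gamma_0$ be a subgroup of finite index which maps onto some $\F_d$, and let it act on the space $X$ of Corollary \ref{cor:notgood} through this map. In the virtually free case we can take the map to be an isomorphism. The induced $\Gamma$-space $\Gamma\times_{\Gamma_0}X$ is a finite disjoint union of copies of $X$ which are permuted transitively. It is minimal, and it is free if $\Gamma_0$ acts freely. An invariant measure on it is determined by its restriction to $X$, which must be $\mu/[\Gamma:\Gamma_0]$, and this formula does define an invariant measure. The sets $A,B\subseteq X$ above show that it is not good.
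\end{proof}

\section{Concluding remarks}\label{sec:concluding}

The second generator is essential in Lemma \ref{lm:key}, as it must be in view of Proposition \ref{prop:good}. The bound $m(g)<1$ in the definition of a conservative cover is exactly what \eqref{eq:budget} can handle, and it is also exactly what is needed to deal with a proper clopen set and its complement. This is why Theorem \ref{tm:main} holds for all values and not just for small ones.

The proof depends throughout on the Cayley graph being a tree, which allows the edges at a vertex to be chosen independently of one another. By \cite{GL} no amenable group has an action as in Corollary \ref{cor:notgood}, while by Corollary \ref{cor:large} every large group has one if freeness is not required. We do not know where the dividing line falls.

\begin{question}
Which countable groups have a minimal action on the Cantor set whose set of invariant measures is non-empty and not good? Can such an action of a surface group be free?
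\end{question}

Our construction also refines the graphs infinitely often, and nothing in it guarantees expansivity. Passing to a symbolic factor does not settle this, since for a non-amenable group a factor of a uniquely ergodic action need not be uniquely ergodic.

\begin{question}
Can the action in Corollary \ref{cor:notgood} be chosen to be a subshift?
\end{question}

\end{document}
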